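\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\clo}{cl}
\DeclareMathOperator{\dfc}{def}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Measurable Matroid Intersection on $\sigma$-Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Imolay, and Schweitzer proved a min--max formula for the intersection of two measurable matroids on a finite atomless measure space. We prove the intersection theorem on every $\sigma$-finite measure space, in the structural form that Nash-Williams proposed for infinite matroids. The ground set has a partition $X_1\cup X_2$ with the following property. For every $\eps>0$ there is a common independent set $F$ such that $F\cap X_1$ spans $X_1$ in the first matroid, and $F\cap X_2$ spans $X_2$ in the second up to rank less than $\eps$. The error is absolute, even when all ranks are infinite. This is a common generalization of the finite-measure theorem and of Jo\'o's theorem on countable finitary matroids, and the proof uses neither. The error cannot be removed in general, and $\sigma$-finiteness cannot be dropped.

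The error vanishes whenever the optimal partition is unique. We extend the theorem to bounded integer weights and to duals, and show that it fails for bounded real weights. As an application, we obtain exact packings and coverings for countably many measurable matroids under strict rank inequalities with no uniform margin.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A min--max theorem of combinatorial optimization can be stated in two ways. The numerical form says that two optimal values agree. The structural form says that some primal and some dual solution satisfy the complementary slackness conditions. For Edmonds' matroid intersection theorem~\cite{edmonds}, the structural form asserts that two finite matroids $M_1,M_2$ on $J$ have a common independent set $F$ and a partition $J=X_1\cup X_2$ such that $F\cap X_i$ spans $X_i$ in $M_i$. On a finite ground set the two forms are equivalent. On an infinite one, the first typically reads $\infty=\infty$, and only the second carries information.

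B\'erczi, Imolay, and Schweitzer~\cite{bis} introduced \emph{measurable matroids}, in which cardinality is replaced by a finite atomless measure $\mu$ on a standard Borel space $(J,\Sigma)$. Their main theorem states that two such matroids, with independent sets $\cF_1,\cF_2$ and rank functions $r_1,r_2$, satisfy
\begin{equation}\label{eq:minmax}
\sup\{\mu(F)\mid F\in\cF_1\cap\cF_2\}=\min_{X\in\Sigma}\{r_1(X)+r_2(J\sm X)\}.
\end{equation}
Finiteness of the measure is essential to their proof, which bounds the length of an augmenting chain by $\mu(J)$ divided by the current duality gap. It also excludes natural examples. The edge measure of a graph is infinite if the average degree is infinite, and it is typically infinite when the vertex measure is. The reduction of a countable union of matroids to an intersection leads to infinite measure as well, an obstacle pointed out in~\cite[Section~6.5]{bis}.

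In this paper we keep the axioms of~\cite{bis}, allow an arbitrary $\sigma$-finite measure, and prove the structural form of the intersection theorem.

\subsection{Previous Intersection Theorems}

Three lines of work are relevant.

The first concerns measurable matroids of finite measure. The supremum in \eqref{eq:minmax} need not be attained, already for bipartite matchings~\cite{laczkovich}. It is attained under the rank-expansion conditions of~\cite[Section~6.4]{bis}, which generalize a theorem of Lyons and Nazarov~\cite{ln}. These conditions require a uniform multiplicative margin in the rank inequalities.

The second concerns infinite matroids without a measure. Nash-Williams conjectured that the structural form holds for finitary matroids. Aharoni and Ziv~\cite{az} proved a special case, and introduced the matroidal \emph{waves} that we use. Jo\'o~\cite{joo1} proved the conjecture for countable ground sets, and then extended it to countable direct sums of a finitary and a cofinitary matroid~\cite{joo2}. A proof for finitary matroids of any cardinality is claimed in the preprint~\cite{claimed}, which we do not use. For the more general matroids of Bruhn et al.~\cite{bdkpw}, a countable counterexample is given in the recent preprint~\cite{openai}. None of these works concerns measurable solutions.

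The third is the weighted theory. For finite matroids, the structural form is Frank's weight-splitting theorem~\cite{frank}. For matchings in infinite graphs, Aharoni, Berger, Georgakopoulos, and Spr\"ussel~\cite{abgs} obtained strongly maximal solutions when the weights take finitely many rational values.

\subsection{Our Results}

Let $r(A\mid C)$ denote the rank of $A$ after contracting $C$. This quantity is defined in Section~\ref{sec:rank}, and it can be finite when $A$ and $C$ have infinite rank. The \emph{defect} of a common independent set $F$ with respect to a partition $J=X_1\cup X_2$ is
\[
\dfc(F;X_1,X_2)=r_1(X_1\mid F\cap X_1)+r_2(X_2\mid F\cap X_2).
\]
We call the partition \emph{optimal} if there are common independent sets of arbitrarily small defect.

Our main result, Theorem~\ref{thm:main}, shows that \emph{any two measurable matroids on a $\sigma$-finite measure space have an optimal partition}. It also locates the error. There is a partition $J=W_1\cup K\cup W_2$ such that, for every $\eps>0$, some $F\in\cF_1\cap\cF_2$ satisfies
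\[
r_i(W_i\mid F\cap W_i)=0
\quad\text{and}\quad
r_i\bigl(W_i\cup K\mid F\cap(W_i\cup K)\bigr)<\eps
\qquad(i=1,2),
\]
and only $F\cap K$ depends on $\eps$. For a finite measure this implies \eqref{eq:minmax}. For the counting measure on a countable set, the choice $\eps=1$ gives the theorem of~\cite{joo1}. If the optimal partition is unique, then $K$ is null and the defect is zero. In particular, the supremum in \eqref{eq:minmax} is attained whenever the minimizer is unique. Remark~\ref{rem:sharp} shows that neither the error nor $\sigma$-finiteness can be dispensed with.

Theorem~\ref{thm:weighted} is the corresponding weight-splitting theorem for bounded integer weights. We are not aware of an earlier proof even for countable finitary matroids. The natural extension to bounded real weights is false (Remark~\ref{rem:real}). In infinite measure, the dual of a measurable matroid need not satisfy the axioms. Theorem~\ref{thm:mixed} shows that optimal partitions still exist in the class generated by duals and direct sums, which generalizes the intersection theorem of~\cite{joo2}.

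Finally, we prove a packing/covering theorem for countably many measurable matroids and a K\H{o}nig theorem for locally countable graphs. For instance, if $\mu$ is finite and
\[
\sum_{i=1}^\infty r_i(X)>\mu(X)\qquad\text{whenever }\mu(X)>0,
\]
then $J$ has an exact partition into sets $F_i\in\cF_i$. The covering result of~\cite{bis} requires finitely many matroids and a uniform margin.

\subsection{Organization and Reading Guide}

Section~\ref{sec:rank} develops relative rank and minors for $\sigma$-finite measures. Section~\ref{sec:main} proves the intersection theorem, beginning with an outline. Weights and duals are treated in Section~\ref{sec:ext}, and the applications in Section~\ref{sec:appl}. The proofs of the theorems are self-contained.

\subsection{Tools and Notation}

Throughout, $(J,\Sigma,\mu)$ is a $\sigma$-finite measure space, possibly with atoms, and $\bN=\{1,2,\dots\}$. All sets and functions are measurable, and all relations between them hold up to null sets. We fix sets $J_1\subseteq J_2\subseteq\cdots$ of finite measure with union $J$.

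We use the following \emph{exhaustion principle}. If a family of sets is closed under unions of increasing sequences, then each member is contained in a maximal member. To see this, take a finite measure equivalent to $\mu$, enlarge the current set at step $n$ to within $1/n$ of the supremum of the attainable measures, and form the union. In particular, a nonempty family closed under countable unions has a largest member.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative Rank and Basic Operations}\label{sec:rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Independence Axioms and Rank}

A \emph{measurable matroid} $M$ on $J$ is given by a family $\cF\subseteq\Sigma$ of \emph{independent} sets satisfying the axioms of~\cite{bis}:
\begin{enumerate}[label=(I\arabic*),itemsep=0em]
\item $\emptyset\in\cF$.
\item Subsets of members of $\cF$ belong to $\cF$.
\item Any two maximal independent subsets of a set $X$ have the same measure.
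\item $\cF$ is closed under unions of increasing sequences.
\end{enumerate}
For the counting measure on a countable set, these are exactly the finitary matroids.

If $\mu(X)<\infty$, let $r(X)$ be the measure in (I3). On such sets $r$ is increasing, $r\le\mu$, and $r(X)=\mu(X)$ exactly when $X\in\cF$. Extending a maximal independent subset of $X\cap Y$ to one of $X\cup Y$ shows that $r$ is submodular. For arbitrary sets $A$ and $C$, define the \emph{relative rank}
\[
r(A\mid C)=\sup_{A'}\,\inf_{C'}\,\bigl(r(A'\cup C')-r(C')\bigr)\in[0,\infty],
\]
where $A'\subseteq A$ and $C'\subseteq C$ range over sets of finite measure. We put $r(A)=r(A\mid\emptyset)$.

\begin{lem}\label{lem:rank}
Relative rank has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item $r(A\mid C)$ is increasing in $A$, decreasing in $C$, and at most $\mu(A\sm C)$.
\item (Chain rule.) $r(A\cup A'\mid C)=r(A\mid C)+r(A'\mid A\cup C)$.
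\item If $A_n\uparrow A$, then $r(A_n\mid C)\to r(A\mid C)$. If $C_n\uparrow C$ and $\mu(A)<\infty$, then $r(A\mid C_n)\to r(A\mid C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For sets of finite measure, submodularity gives $r(A\mid C)=r(A\cup C)-r(C)$. It also gives (a), (b), and
\[
|r(A\mid C)-r(A'\mid C')|\le\mu(A\triangle A')+\mu(C\triangle C').
\]
A finite-measure subset of an increasing union is approximated in measure by its intersections with the terms. This proves (c). Now (a) and (b) extend to all sets by exhausting first $C$, then $A$, and then $A'$ with the sets $J_n$.
\end{proof}

We will constantly use the resulting triangle inequality
\begin{equation}\label{eq:triangle}
r(A\mid C)\le r(A'\mid C)+r(A\mid A'\cup C).
\end{equation}
The sets $A$ with $r(A\mid C)=0$ are closed under countable unions. The largest of them is the \emph{closure} $\clo(C)$, and $C$ \emph{spans} $A$ if $A\subseteq\clo(C)$. By \eqref{eq:triangle}, spanning is transitive, $r(\clo(A)\mid C)=r(A\mid C)$, and $r(A\mid C)\le r(A\mid C')$ whenever $C$ spans $C'$.

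\subsection{Contraction and Direct Sums}

A set $F$ is \emph{independent over $C$} if $r(F'\mid C)=\mu(F')$ for every $F'\subseteq F$ of finite measure. Such sets are disjoint from $C$, and they are closed under subsets and increasing unions. For $C=\emptyset$ they are the members of $\cF$. If $F$ is independent over $C$, then it is independent over every subset of $\clo(C)$. If it is independent over each term of an increasing sequence, then it is independent over the union.

A \emph{basis of $X$ over $C$} is a set $B\subseteq X$ that is independent over $C$ and satisfies $X\subseteq\clo(B\cup C)$. By the chain rule, $\mu(B)=r(X\mid C)$. When $C=\emptyset$ we speak of a \emph{basis of $X$}.

\begin{lem}\label{lem:basis}
Let $C,C',X\subseteq J$.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item For disjoint $F$ and $G$, the set $F\cup G$ is independent over $C$ if and only if $F$ is independent over $C$ and $G$ is independent over $C\cup F$.
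\item Every $F\subseteq X$ that is independent over $C$ extends to a basis of $X$ over $C$.
\item If $F$ is independent over $C$ and $B$ is a basis of $F$ over $C\cup C'$, then $\mu(F\sm B)\le r(C'\mid C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the chain rule for finite-measure subsets of $F$ and $G$, together with Lemma~\ref{lem:rank}(c).

For (b), suppose first that $C=\emptyset$. Let $B\supseteq F$ be a maximal independent subset of $X$, let $B_n=B\cap J_n$, and let $A_0\subseteq X\sm B$ have finite measure. Recursively choose $A_n\subseteq A_{n-1}$ so that $B_n\cup A_n$ is a maximal independent subset of $B_n\cup A_{n-1}$. These two sets have the same finite rank, so by induction $B_n\cup A_n$ spans $A_0$. Hence $r(A_0\mid B)\le\mu(A_n)$. By (I4), the set $B\cup\bigcap_nA_n$ is independent, so the maximality of $B$ gives $\mu(A_n)\to0$. Thus $B$ spans $A_0$, and therefore $X$.

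For general $C$, take a basis $D$ of $C$. By (a), $D\cup F$ is independent. Extend it to a basis $B'$ of $D\cup X$. Then $B'\sm D$ is independent over $D$, hence over $C$, and it is the required set.

For (c), part (a) and \eqref{eq:triangle} give
\[
\mu(F\sm B)=r(F\sm B\mid B\cup C)\le r(C'\mid B\cup C)+r(F\sm B\mid B\cup C\cup C')\le r(C'\mid C).\qedhere
\]
\end{proof}

By Lemma~\ref{lem:basis}(b), the sets independent over $C$ form a measurable matroid, the \emph{contraction} $M/C$. We keep $J$ as its ground set, so that $C$ has rank zero in it. By Lemma~\ref{lem:rank}, the relative rank of $A$ over $C'$ in $M/C$ is $r(A\mid C\cup C')$. Restrictions $M|X$ and countable direct sums are again measurable matroids, and relative rank is additive over the summands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Intersection Theorem for \texorpdfstring{$\sigma$}{sigma}-Finite Measures}\label{sec:main}
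%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cP=(M_1,M_2)$ be an ordered pair of measurable matroids on $J$, with relative ranks $r_i$ and closures $\clo_i$. Following~\cite{az}, we call $W\subseteq J$ a \emph{wave} if some $B\subseteq W$ spans $W$ in $M_1$ and is independent over $J\sm W$ in $M_2$. Such a set $B$ is a \emph{witness}. By passing to a subset, it can always be chosen to be a basis of $W$ in $M_1$. The pair is \emph{loose} if every wave is null. For any $W\subseteq J$, define the pairs
\[
\cP/W=(M_1/W,\;M_2)\big|(J\sm W)
\qquad\text{and}\qquad
\cP[W]=(M_1,\;M_2/(J\sm W))\big|W.
\]
Note that $(\cP/W)/W'=\cP/(W\cup W')$.

\subsection{Outline of the Proof}

As in~\cite{az,joo1}, we first remove the largest wave. It then remains to show that a loose pair has an $M_1$-independent set $F$ with $r_2(J\mid F)<\eps$. The difficulty is that spanning is not preserved by limits. Each set in a convergent sequence may span a given set $A$ while the part responsible for this escapes to infinity. We must therefore fix, once and for all, a set that nearly spans $A$, and we must leave a loose pair behind.

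Jo\'o~\cite{joo1} does this with augmenting paths. After each augmentation he contracts the wave that it creates, which is covered without loss because the rank has changed by exactly one. In a measure space there is no smallest step, and exact solutions need not exist. We separate the argument into two independent parts.

The first is an auction (Lemma~\ref{lem:auction}). Starting from any common independent set, it produces common independent sets whose $M_2$-closures increase to $J$. These sets need not converge. The second is a measurable counterpart of Jo\'o's contraction step (Lemma~\ref{lem:piece}). It shows that every set of finite measure lies in a set $W$ such that $\cP/W$ is loose and $\cP[W]$ can be solved with arbitrarily small error.

We exhaust $J$ by such sets $W$ and start the auction from the union of their solutions. We stop when $A$ is nearly spanned, and keep only the part of the current set that lies in a large $W$ (Lemma~\ref{lem:commit}). Iterating this with summable errors proves the theorem.

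\subsection{Auxiliary Lemmas}

The first lemma is the measurable version of standard facts on waves~\cite{az,joo1}.

\begin{lem}\label{lem:waves}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item Every pair $\cP$ has a largest wave $W$. It satisfies $\clo_1(W)=W$, and $\cP/W$ is loose.
\item If $\cP$ is loose, then so are $\cP[X]$ and $(M_1,M_2/X)$ for every $X\subseteq J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_n$ be waves with witnesses $B_n$, for $n\in\bN$. Put $U=\bigcup_nW_n$ and $B_n'=B_n\sm\bigcup_{m<n}W_m$. By induction, $B_1'\cup\dots\cup B_n'$ spans $W_1\cup\dots\cup W_n$ in $M_1$. In $M_2$, the set $B_n'$ is independent over $J\sm W_n$, which contains $J\sm U$ and every $B_m'$ with $m>n$. By Lemma~\ref{lem:basis}(a), applied in decreasing order of the indices, every finite union of the sets $B_n'$ is independent over $J\sm U$. Hence $\bigcup_nB_n'$ is a witness for $U$, and a largest wave $W$ exists by exhaustion.

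A witness $B$ for $W$ is also a witness for $\clo_1(W)$, so $W$ is closed. If $W'$ is a wave of $\cP/W$ with witness $B'$, then $B\cup B'$ is a witness for $W\cup W'$ in $\cP$. Thus $W'$ is null. For (b), a wave of either pair is a wave of $\cP$ with the same witness.
\end{proof}

Relative rank is not continuous along decreasing sequences in its second argument. It is continuous when the sequence lies in an independent set.

\begin{lem}\label{lem:tail}
Let $I$ be independent in a measurable matroid, and let $I\supseteq Z_1\supseteq Z_2\supseteq\cdots$ have intersection $Z$. If $A$ and $C$ have finite measure, then $r(A\mid C\cup Z_n)\to r(A\mid C\cup Z)$.
\end{lem}

\begin{proof}
Since $r(A\mid C\cup Y)=r(A\cup C\mid Y)-r(C\mid Y)$, we may assume that $C=\emptyset$. For $S,T\subseteq I$ we have
\[
r(A\mid S\cap T)+r(A\mid S\cup T)\le r(A\mid S)+r(A\mid T).
\]
For sets of finite measure this is submodularity, because $r=\mu$ on subsets of $I$. The general case follows from Lemma~\ref{lem:rank}(c).

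Given $\eta>0$, choose $S\subseteq I$ of finite measure with $r(A\mid S)\le r(A\mid I)+\eta$. Taking $T=Z_n$ gives $r(A\mid S\cap Z_n)\le r(A\mid Z_n)+\eta$. Therefore
\[
r(A\mid Z_n)\le r(A\mid Z)\le r(A\mid Z_n)+\eta+\mu\bigl((S\cap Z_n)\sm Z\bigr),
\]
and the last term tends to zero.
\end{proof}

The next lemma merges two common independent sets. It is due to Kundu and Lawler~\cite{kl} for finite matroids, and to Jo\'o~\cite{joo3} for finitary ones.

\begin{lem}\label{lem:merge}
For $I_1,I_2\in\cF_1\cap\cF_2$ there is an $I\in\cF_1\cap\cF_2$ with $I_1\subseteq\clo_1(I)$ and $I_2\subseteq\clo_2(I)$.
\end{lem}

\begin{proof}
Call a set $I\in\cF_2$ \emph{admissible} if $I_1\cap I_2\subseteq I\subseteq I_1\cup I_2$ and
\begin{equation}\label{eq:admissible}
I_1\cap J_k\subseteq\clo_1\bigl(I\cap(J_k\cup I_2)\bigr)\qquad\text{for every }k\in\bN.
\end{equation}
The set $I_1$ is admissible. Suppose that the sets $I^n$ are admissible and $I^n\triangle I_1\uparrow I\triangle I_1$. Then $I$ is the increasing union of the sets $(I\cap I_1)\cup(I^n\sm I_1)\subseteq I^n$, so $I\in\cF_2$. Since $I^n\cap I_2\subseteq I$, we also have
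\[
r_1\bigl(I_1\cap J_k\mid I\cap(J_k\cup I_2)\bigr)\le\mu\bigl((I^n\sm I)\cap J_k\bigr)\to0.
\]
Thus $I$ is admissible. By exhaustion, we may choose an admissible $I$ with $I\triangle I_1$ maximal.

An $M_2$-basis of $I\cup I_2$ containing $I$ is admissible, so it equals $I$. Hence $I_2\subseteq\clo_2(I)$. Next, extend $I\cap I_2$ successively to $M_1$-bases of $I\cap(J_k\cup I_2)$ for $k=1,2,\dots$. Their union is admissible and arises from $I$ by deleting a subset of $I_1$, so it also equals $I$. Thus $I\in\cF_1$. Finally, \eqref{eq:admissible} gives $I_1\subseteq\clo_1(I)$.
\end{proof}

\subsection{An Auction for Loose Pairs}

In the following procedure, $M_1$ proposes cheap elements, $M_2$ keeps those with high labels, and the labels of rejected elements rise. This pattern is familiar from Fleiner's matroid kernels~\cite{fleiner} and from the auction algorithms of Blikstad and Tu~\cite{bt} and of Huang and Kobayashi~\cite{hk}. To make it work in infinite measure, we add to the cost a height function whose sublevel sets have finite measure.

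\begin{lem}\label{lem:auction}
Let $\cP$ be loose and let $I\in\cF_1\cap\cF_2$. There are sets $I=I_0,I_1,I_2,\dots$ in $\cF_1\cap\cF_2$ such that $\mu(I_t\sm I)<\infty$ for every $t$, and $\clo_2(I_t)\uparrow J$.
\end{lem}

\begin{proof}
Let $h(x)=\min\{k\mid x\in J_k\}$. Along with the sets $I_t$, we construct \emph{labels} $p_t\colon J\to\{0,\dots,t\}$ that are nondecreasing in $t$. The \emph{cost} $c_t$ is $0$ on $I\cap\{p_t=0\}$ and $h+p_t$ elsewhere. We maintain the following properties, which hold for $I_0=I$ and $p_0=0$.
\begin{enumerate}[label=(\arabic*),itemsep=0em]
\item $I_t\in\cF_1\cap\cF_2$ and $I_t\subseteq\{c_t\le t\}$.
\item For every $k\ge0$, the set $I_t\cap\{c_t=k\}$ is independent over $\{c_t<k\}$ in $M_1$.
\item For every $\ell\ge0$, the set $I_t\cap\{p_t\ge\ell\}$ spans $\{p_t>\ell\}$ in $M_2$.
\end{enumerate}

Suppose that $I_t$ and $p_t$ are given. For each $0\le k\le t+1$, use (2) to extend $I_t\cap\{c_t=k\}$ to an $M_1$-basis of $\{c_t=k\}$ over $\{c_t<k\}$. Let $B_t$ be the union of these bases. Then $I_t\subseteq B_t\in\cF_1$, and
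\begin{equation}\label{eq:greedy}
B_t\cap\{c_t\le k\}\text{ spans }\{c_t\le k\}\text{ in }M_1\qquad(0\le k\le t+1).
\end{equation}
Also $\{c_t=0\}\subseteq B_t$, because $\{c_t=0\}$ is independent.

Next, for each $0\le\ell\le t$, choose an $M_2$-basis of $B_t\cap\{p_t=\ell\}$ over $B_t\cap\{p_t>\ell\}$. Let $I_{t+1}$ be the union of these bases, and put
\[
p_{t+1}=p_t+\mathbf 1_{B_t\sm I_{t+1}}.
\]
Labels and costs are unchanged on $I_{t+1}\subseteq B_t$, and $\{c_{t+1}<k\}\subseteq\{c_t<k\}$. Hence (1) and (2) are preserved. In $M_2$, the set $I_{t+1}\cap\{p_t\ge\ell\}$ spans $B_t\cap\{p_t\ge\ell\}$, and therefore also $\{p_t>\ell\}$. These two sets cover $\{p_{t+1}>\ell\}$, so (3) is preserved.

By (1), $I_t\sm I\subseteq J_t$ for $t\geq1$. The sets $\clo_2(I_t)$ increase, because $I_{t+1}$ spans $B_t\supseteq I_t$. By (3), $\clo_2(I_t)\supseteq\{p_t>0\}$. Put $p=\lim_tp_t$ and $W=\{p<\infty\}$. It suffices to prove that $W$ is a wave, since it is then null.

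Consider a point of $W$ whose label has reached its final value at time $t$. If it belongs to $B_t$, then it belongs to $I_{t+1}\subseteq B_{t+1}$, and so to all later sets $I_s$ and $B_s$. Thus $B_t\cap W$ converges pointwise to a set $B\subseteq W$. We show that $B$ is a witness.

\begin{cla}
The set $B$ spans $W$ in $M_1$.
\end{cla}
\begin{proof}[Proof of claim]
Let $c=\lim_tc_t$, so that $W=\{c<\infty\}$. The sets $Z_t=\{c_t=0\}\subseteq I$ decrease to a set $Z\subseteq B$. Fix $k\in\bN$, and put
\[
A=J_k\cap\{c\le k\}\qquad\text{and}\qquad R_t=\bigl(J_k\cap B_t\cap\{c_t\le k\}\bigr)\sm B.
\]
Every point lies in only finitely many sets $R_t$. On $W$ this holds because $B_t\cap W\to B$, and outside $W$ because $c_t\to\infty$. Since $\mu(J_k)<\infty$, we get $\mu(R_t)\to0$.

A point with $1\le c_t\le k$ lies in $J_k$, so
\[
B_t\cap\{c_t\le k\}\subseteq(B\cap J_k)\cup Z_t\cup R_t.
\]
For $t\ge k$, this and \eqref{eq:greedy} give $r_1(A\mid(B\cap J_k)\cup Z_t)\le\mu(R_t)$. By Lemma~\ref{lem:tail}, $r_1(A\mid(B\cap J_k)\cup Z)=0$, so $B$ spans $A$. As $k\to\infty$, the sets $A$ increase to $W$.
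\end{proof}

\begin{cla}
The set $B$ is independent over $J\sm W$ in $M_2$.
\end{cla}
\begin{proof}[Proof of claim]
The sets $B^n=\{p<n\}\cap\bigcap_{t\ge n}I_t$ increase to $B$. For $t\ge n$, the sets $B^n$ and $I_t\cap\{p_t\ge n\}$ are disjoint subsets of $I_t\in\cF_2$. Hence $B^n$ is independent over $I_t\cap\{p_t\ge n\}$, and by (3) also over $\{p_t>n\}$. The latter sets increase with $t$, and their union contains $J\sm W$. Thus every $B^n$ is independent over $J\sm W$, and so is $B$.
\end{proof}

The two claims show that $W$ is a wave.
\end{proof}

\subsection{Intersection Theorem}

Lemma~\ref{lem:auction} controls $r_2(A\mid I_t)$ only for sets $A$ of finite measure. We now obtain a bound on the total error.

\begin{lem}\label{lem:piece}
Let $\cP$ be loose, let $\mu(A)<\infty$, and let $\eps>0$. There are a set $W\supseteq A$ and a common independent set $F$ of $\cP[W]$ such that $\cP/W$ is loose and $r_2(J\mid F\cup(J\sm W))<\eps$.
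\end{lem}

\begin{proof}
Let $W$ be the largest wave of $(M_1/A,M_2)$. The set $A$ is a wave of this pair with empty witness, so $A\subseteq W$. Therefore $\cP/W=(M_1/A,M_2)/W$, which is loose. Let $I$ be a witness that is a basis of $W$ in $M_1/A$. Then $I$ is a common independent set of $\cP[W]$, and $r_1(W\mid I)\le\mu(A)$ by \eqref{eq:triangle}.

The pair $\cP[W]$ is loose by Lemma~\ref{lem:waves}(b). Let $r'$ be the relative rank of its second matroid, and apply Lemma~\ref{lem:auction} to $\cP[W]$ and $I$. In any matroid in which $I$ and $I_t$ are independent, evaluating $r(I\cup I_t\mid I\cap I_t)$ in two ways gives
\[
\mu(I_t\sm I)+r(I\mid I_t)=\mu(I\sm I_t)+r(I_t\mid I).
\]
Since $r'(I\mid I_t)=0$ and $r_1(I_t\mid I)\le\mu(A)$, we obtain
\[
\mu(I\sm I_t)+r'(I_t\mid I)=\mu(I_t\sm I)\le\mu(I\sm I_t)+\mu(A).
\]
The middle term is finite, so $r'(I_t\mid I)\le\mu(A)$. The closures of the sets $I_t$ in the second matroid increase to $W$. Hence $r'(W\mid I)=\lim_tr'(I_t\mid I)$, and this number is finite. By the chain rule,
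\[
r_2(J\mid I_t\cup(J\sm W))=r'(W\mid I_t)=r'(W\mid I)-r'(I_t\mid I)\to0.
\]
We take $F=I_t$ for a large $t$.
\end{proof}

The set $F$ above may span $A$ only with the help of $J\sm W$. The next lemma removes this dependence.

\begin{lem}\label{lem:commit}
Let $\cP$ be loose, let $\mu(A)<\infty$, and let $\eps>0$. There are sets $F\subseteq W\subseteq J$ such that $F\in\cF_1$, the pair $\cP/W$ is loose, and
\[
r_2(J\mid F\cup(J\sm W))<\eps\qquad\text{and}\qquad r_2(A\mid F)<\eps.
\]
\end{lem}

\begin{proof}
Put $U_0=\emptyset$. For $n\in\bN$, apply Lemma~\ref{lem:piece} to the pair $\cP/U_{n-1}$, the set $J_n\sm U_{n-1}$, and the error $\eps2^{-n}$. This gives $U_n\supseteq U_{n-1}\cup J_n$ such that $\cP/U_n$ is loose. It also gives a set $G_n\subseteq U_n\sm U_{n-1}$ that is independent over $U_{n-1}$ in $M_1$ and over $J\sm U_n$ in $M_2$, with
\[
r_2(J\sm U_{n-1}\mid G_n\cup(J\sm U_n))<\eps2^{-n}.
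\]
Let $I=\bigcup_nG_n$. By Lemma~\ref{lem:basis}(a) and (I4), $I\in\cF_1\cap\cF_2$. Here finitely many sets $G_n$ are combined in increasing order for $M_1$ and in decreasing order for $M_2$. Repeated use of \eqref{eq:triangle} gives
\begin{equation}\label{eq:wired}
r_2(J\mid I\cup(J\sm U_n))<\eps\qquad\text{for every }n.
\end{equation}

By Lemma~\ref{lem:auction}, there is an $I'\in\cF_1\cap\cF_2$ with $I\subseteq\clo_2(I')$ and $\mu(A\sm\clo_2(I'))<\eps$. In particular, $r_2(A\mid I')<\eps$. Since $I'\cap U_n\uparrow I'$, some $n$ satisfies $r_2(A\mid I'\cap U_n)<\eps$. Put $W=U_n$ and $F=I'\cap W$. The set $F\cup(J\sm W)$ contains $I'$, so it spans $I\cup(J\sm W)$ in $M_2$. The first inequality now follows from \eqref{eq:wired}.
\end{proof}

\begin{prop}\label{prop:hall}
If $\cP$ is loose, then for every $\eps>0$ there is an $F\in\cF_1\cap\cF_2$ with $r_2(J\mid F)<\eps$.
\end{prop}

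\begin{proof}
It is enough to achieve $r_2(J\mid F)\le\eps$. Starting with $U_0=F_0=\emptyset$, we construct increasing sequences $(U_n)$ and $(F_n)$ with the following properties.
\begin{enumerate}[label=(\arabic*),itemsep=0em]
\item $F_n\subseteq U_n$ and $F_n\in\cF_1$.
\item The pair $\cP_n=(M_1/U_n,\,M_2/F_n)|(J\sm U_n)$ is loose.
\item $\delta_n:=r_2(J\mid F_n\cup(J\sm U_n))<\eps$.
\item $r_2(J_n\mid F_n)<\eps$ for $n\ge1$.
\end{enumerate}

Given $U_n$ and $F_n$, choose $\eta>0$ with $\delta_n+2\eta<\eps$. By Lemma~\ref{lem:rank}(c), there is a set $A\subseteq J\sm U_n$ of finite measure with $r_2(J_{n+1}\mid F_n\cup A)<\delta_n+\eta$. Apply Lemma~\ref{lem:commit} to $\cP_n$, $A$, and $\eta$, obtaining sets $G\subseteq W$. Put $U_{n+1}=U_n\cup W$ and $F_{n+1}=F_n\cup G$.

Property (1) is preserved because $G$ is independent over $U_n$ in $M_1$. The pair $\cP_n/W$ is loose, and $\cP_{n+1}$ differs from it only in that $G$ is also contracted in $M_2$. Every wave of $\cP_{n+1}$ is therefore a wave of $\cP_n/W$, which gives (2). Finally, \eqref{eq:triangle} gives
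\begin{align*}
\delta_{n+1}&\le r_2(J\sm U_n\mid F_{n+1}\cup(J\sm U_{n+1}))+\delta_n<\eta+\delta_n<\eps,\\
r_2(J_{n+1}\mid F_{n+1})&\le r_2(A\mid F_{n+1})+r_2(J_{n+1}\mid F_n\cup A)<2\eta+\delta_n<\eps.
\end{align*}

The union $F_\infty=\bigcup_nF_n$ belongs to $\cF_1$, and $r_2(J\mid F_\infty)\le\eps$ by (4). Let $F$ be an $M_2$-basis of $F_\infty$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M_1$ and $M_2$ be measurable matroids on a $\sigma$-finite measure space $(J,\Sigma,\mu)$. There are a partition $J=W_1\cup K\cup W_2$ and, for $i=1,2$, a basis $B_i$ of $W_i$ in $M_i$ with the following property. For every $\eps>0$, there is an $F\in\cF_1\cap\cF_2$ such that
\[
F\cap W_i=B_i\qquad\text{and}\qquad r_i\bigl(W_i\cup K\mid F\cap(W_i\cup K)\bigr)<\eps\qquad(i=1,2).
\]
In particular, both $(W_1,\,K\cup W_2)$ and $(W_1\cup K,\,W_2)$ are optimal partitions.
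\end{thm}

\begin{proof}
Let $W_1$ be the largest wave of $\cP$. Let $W_2$ be the largest wave of the reversed pair $(M_2,M_1/W_1)|(J\sm W_1)$, and put $K=J\sm(W_1\cup W_2)$. Choose witnesses $B_i$ that are bases of $W_i$ in $M_i$. Then $B_i$ is independent over $J\sm W_i$ in $M_{3-i}$.

Let $N_i=(M_i/W_i)|K$. The pair $(N_2,N_1)$ is loose by Lemma~\ref{lem:waves}(a). The pair $(N_1,N_2)=(\cP/W_1)[K]$ is loose by both parts of that lemma. Apply Proposition~\ref{prop:hall} to these two pairs, and merge the resulting sets by Lemma~\ref{lem:merge}. We obtain a common independent set $G$ of $N_1$ and $N_2$ with
\[
r_i(K\mid G\cup W_i)<\eps\qquad(i=1,2).
\]
Put $F=B_1\cup G\cup B_2$. In $M_i$, the set $B_i$ is independent, $G$ is independent over $W_i$, and $B_{3-i}$ is independent over $W_i\cup K$. Hence $F\in\cF_i$. Since $B_i$ spans $W_i$, we have $r_i(W_i\cup K\mid B_i\cup G)=r_i(K\mid G\cup W_i)<\eps$.
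\end{proof}

\subsection{Uniqueness and Attainment}

\begin{cor}\label{cor:attain}
Let $M_1$ and $M_2$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item Formula \eqref{eq:minmax} holds in $[0,\infty]$. If its value is finite, then $(X,J\sm X)$ is optimal exactly when $X$ attains the minimum.
\item If there is only one optimal partition, then some common independent set has defect zero with respect to it.
\end{enumerate}
In particular, if the minimum in \eqref{eq:minmax} is finite and has a unique minimizer, then the supremum is attained.
\end{cor}

\begin{proof}
For every partition and every common independent set $F$, the chain rule gives
\begin{equation}\label{eq:gap}
r_1(X_1)+r_2(X_2)=\mu(F)+\dfc(F;X_1,X_2).
\end{equation}
Together with the existence of an optimal partition, this proves (a). In (b), the two partitions in Theorem~\ref{thm:main} coincide. Thus $K$ is null, and $B_1\cup B_2$ has defect zero.
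\end{proof}

This criterion needs no margin. It does not contain the two-sided expansion theorem of~\cite[Section~6.4]{bis}, in which both $\emptyset$ and $J$ are minimizers.

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:main} is best possible in the following respects.

First, the error is necessary. In~\cite[Section~6.3]{bis} it is shown that the interval-halving matroid on $[0,1]$ and its reflection do not attain the supremum in \eqref{eq:minmax}. By \eqref{eq:gap}, every common independent set of this pair has positive defect with respect to every partition.

Second, $\sigma$-finiteness is necessary. Take the direct sum of uncountably many copies of this pair, with the sum of the Lebesgue measures. Axioms (I1)--(I4) hold, and the definition of relative rank still makes sense. For any partition and any common independent set, each copy contributes a positive amount to the defect. The defect is therefore always infinite.

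Third, (I4) cannot be replaced by the maximality axiom of~\cite{bdkpw}. For the counting measure, a defect below $1$ is zero, and this is excluded for the pair constructed in~\cite{openai}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights and Duals}\label{sec:ext}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weight Splitting}

For finite matroids, Frank's theorem~\cite{frank} can be stated as follows. A nonnegative integer weight splits as $w=w_1+w_2$ so that some common independent set contains an $M_i$-basis of each level set $\{w_i\ge\ell\}$ with $\ell\ge1$. We prove the measurable version by raising the weights one unit at a time. Reductions of this kind to unweighted problems appear in~\cite{abgs} and in the algorithm of Huang, Kakimura, and Kamiyama~\cite{hkk}.

We first show that a nearly optimal set can be required to nearly span a given common independent set. For the discrete counterpart, see~\cite{joo3}.

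\begin{lem}\label{lem:extend}
There is a partition $J=X_1\cup X_2$ with the following property. For every $F_0\in\cF_1\cap\cF_2$ and every $\eps>0$, some $F\in\cF_1\cap\cF_2$ satisfies $\dfc(F;X_1,X_2)<\eps$ and $r_i(F_0\mid F)<\eps$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $X_1$ be the largest wave, with a witness $B\in\cF_1$, and let $X_2=J\sm X_1$. Proposition~\ref{prop:hall} gives a common independent set $G$ of $\cP/X_1$ with $r_2(X_2\mid G)<\eps$.

Apply Lemma~\ref{lem:merge} in $\cP[X_1]$ to $B$ and an $M_2$-basis of $F_0\cap X_1$ over $X_2$. Apply it also in $\cP/X_1$ to an $M_1$-basis of $F_0\cap X_2$ over $X_1$ and $G$. The resulting common independent sets $H_1$ and $H_2$ of these two pairs satisfy
\[
X_1\subseteq\clo_1(H_1),\quad F_0\subseteq\clo_2(H_1\cup X_2),\quad F_0\subseteq\clo_1(H_2\cup X_1),\quad r_2(X_2\mid H_2)<\eps.
\]
The set $F=H_1\cup H_2$ is common independent by Lemma~\ref{lem:basis}(a). It has defect less than $\eps$ and spans $F_0$ in $M_1$. By \eqref{eq:triangle}, $r_2(F_0\mid F)\le r_2(X_2\mid F)<\eps$.
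\end{proof}

\begin{thm}\label{thm:weighted}
Let $M_1$ and $M_2$ be measurable matroids on a $\sigma$-finite measure space, and let $w\colon J\to\{0,\dots,L\}$. There are functions $w_1,w_2\colon J\to\{0,\dots,L\}$ with $w=w_1+w_2$ such that, for every $\eps>0$, some $F\in\cF_1\cap\cF_2$ satisfies
\begin{equation}\label{eq:weighted}
\sum_{i=1}^2\sum_{\ell=1}^Lr_i\bigl(\{w_i\ge\ell\}\mid F\cap\{w_i\ge\ell\}\bigr)<\eps.
\end{equation}
Every such $F$ satisfies
\begin{equation}\label{eq:strong}
\int_{G\sm F}w\,d\mu\le\int_{F\sm G}w\,d\mu+\eps\qquad\text{for all }G\in\cF_1\cap\cF_2.
\end{equation}
\end{thm}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. After deleting $\{w=0\}$, we may assume that $w\ge1$. Let $w-1=v_1+v_2$ be the splitting given by induction, and put $E_i^\ell=\{v_i=\ell\}$ and $U_i^\ell=\{v_i\ge\ell\}$. Let $N_i$ be the direct sum of the matroids $(M_i/U_i^{\ell+1})|E_i^\ell$ over $\ell\ge0$. Its independent sets are independent in $M_i$, and its relative rank is
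\[
s_i(A\mid C)=\sum_{\ell\ge0}r_i\bigl(A\cap E_i^\ell\mid(C\cap E_i^\ell)\cup U_i^{\ell+1}\bigr).
\]
Let $(X_1,X_2)$ be the partition given by Lemma~\ref{lem:extend} for $(N_1,N_2)$, and put $w_i=v_i+\mathbf 1_{X_i}$.

Let $\delta=\eps/(8L)$, and let $F'\in\cF_1\cap\cF_2$ satisfy \eqref{eq:weighted} for $v_1,v_2$ with error $\delta$. Then $s_i(U_i^1\mid F')<\delta$. The set $F'\cap E_i^\ell$ is independent over $F'\cap U_i^{\ell+1}$ in $M_i$. By Lemma~\ref{lem:basis}(c), it becomes independent over $U_i^{\ell+1}$ after we delete a set of measure at most $r_i(U_i^{\ell+1}\mid F'\cap U_i^{\ell+1})$. Making all these deletions, we obtain a common independent set $F_0\subseteq F'$ of $N_1$ and $N_2$ with $\mu(F'\sm F_0)<\delta$. Hence $s_i(U_i^1\mid F_0)<2\delta$. Lemma~\ref{lem:extend} and \eqref{eq:triangle} now give a common independent set $F$ of $N_1$ and $N_2$ with
\[
s_i(U_i^1\mid F)<3\delta\qquad\text{and}\qquad s_i(X_i\mid F\cap X_i)<\delta.
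\]

Fix $i$ and $\ell\ge1$, and let $V=\{w_i\ge\ell\}=U_i^\ell\cup(X_i\cap E_i^{\ell-1})$. Applying the chain rule from the top level downwards, we get
\begin{align*}
r_i(V\mid F\cap V)
&=\sum_{m\ge\ell}r_i\bigl(E_i^m\mid(F\cap V)\cup U_i^{m+1}\bigr)+r_i\bigl(X_i\cap E_i^{\ell-1}\mid(F\cap V)\cup U_i^\ell\bigr)\\
&\le s_i(U_i^1\mid F)+s_i(X_i\mid F\cap X_i)<4\delta.
\end{align*}
Summing over $i$ and $\ell$ proves \eqref{eq:weighted}.

For any $F,G\in\cF_i$ and any set $V$, inequality \eqref{eq:triangle} gives
\[
\mu((G\sm F)\cap V)=r_i(G\cap V\mid F\cap G\cap V)\le\mu((F\sm G)\cap V)+r_i(V\mid F\cap V).
\]
Summing this over the sets $V=\{w_i\ge\ell\}$ proves \eqref{eq:strong}.
\end{proof}

\begin{rem}\label{rem:real}
Conclusion \eqref{eq:strong} fails for bounded real weights, even when every set is independent in $M_2$. Let $J$ be the set of dyadic subintervals of $[0,1]$, with the counting measure. Regard each interval as an edge joining its endpoints, and let the forests be the independent sets of $M_1$. Put $w(e)=2-|e|$, where $|e|$ is the length of $e$.

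Every forest $F$ can be improved by at least $1/2$ through a finite change. If $F$ does not connect $0$ to $1$, add the edge $[0,1]$. Otherwise, let $Q\subseteq F$ be a path from $0$ to $1$, with $m$ edges. Their total length is at least $1$. For large $n$, the intervals of length $2^{-n}$ span $Q$, so $m$ of them can be added to $F\sm Q$ without creating a cycle. This exchange gains at least $1-m2^{-n}\ge1/2$.
\end{rem}

\subsection{Dual Matroids}

A set is independent in the dual of a matroid if its complement is spanning. In infinite measure this family may violate (I4), so we enlarge the class. A \emph{mixed matroid} consists of a partition $J=A\cup D$ and measurable matroids $M'$ on $A$ and $M''$ on $D$. It represents the direct sum of $M'$ and the dual of $M''$. Thus $F$ is independent if $F\cap A$ is independent in $M'$ and $D\sm F$ spans $D$ in $M''$. For $F\subseteq X$, define
\[
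r(X\mid F)=r'(X\cap A\mid F\cap A)+\inf_T\mu(T),
\]
where $T$ ranges over the sets for which $(X\cap D)\sm(F\cup T)$ is independent over $D\sm X$ in $M''$. For finite measures this is the usual rank formula for the dual. For the counting measure, it vanishes exactly when $F$ spans $X$. Defects and optimal partitions are defined as before.

\begin{thm}\label{thm:mixed}
Any two mixed matroids on a $\sigma$-finite measure space have an optimal partition.
\end{thm}

\begin{proof}
Let $M_i$ be given by $A_i,D_i,M_i',M_i''$. Add to $J$ disjoint copies $\bar D_1$ and $\bar D_2$ of $D_1$ and $D_2$. On the enlarged space, let $N_i$ be the direct sum of three measurable matroids:
\begin{itemize}[itemsep=0em]
\item the matroid $M_i'$ on $A_i$;
\item the partition matroid on $D_i\cup\bar D_i$ in which a point and its copy cannot both be chosen;
\item the copy of $M_{3-i}''$ on $\bar D_{3-i}$.
\end{itemize}
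Let $(Y_1,Y_2)$ be an optimal partition for $(N_1,N_2)$, and put $X_i=Y_i\cap J$. Given $\delta>0$, take a common independent set $H$ of defect less than $\delta$, and put $F_0=H\cap J$.

Fix $i$, let $j=3-i$ and $D=D_i$, and work in $M_i''$, with relative rank $r''$. Let $S$ and $Z$ consist of the points of $D$ whose copies in $\bar D_i$ lie in $H$ and in $Y_j$, respectively. Then $S$ is independent, $S\cap F_0=\emptyset$, and $r''(Z\mid S\cap Z)<\delta$. Let $E$ be the set of points $x\in D$ such that $Y_i$ contains $x$ or its copy in $\bar D_i$, while $H\cap Y_i$ contains neither. The partition matroid contributes $\mu(E)$ to the defect, so $\mu(E)<\delta$. With $S_0=(S\cap X_i)\sm Z$, the definition of $E$ gives
\[
D\cap X_i\subseteq F_0\cup S_0\cup E\qquad\text{and}\qquad D\cap X_j\subseteq Z\cup(S\sm S_0)\cup E.
\]
In particular, $r''(D\cap X_j\mid S\sm S_0)<2\delta$.

Choose a basis of $D\cap X_j$ over $D\sm F_0$, and a basis of $D\cap X_i$ over $(D\sm F_0)\cup(D\cap X_j)$. Let $T_i$ be their union. Then $(D\sm F_0)\cup T_i$ spans $D$, and $\mu(T_i\cap X_j)<2\delta$. By Lemma~\ref{lem:basis}(c), some $S_1\subseteq S_0$ with $\mu(S_0\sm S_1)<2\delta$ is independent over $D\cap X_j$. Since $S_1\subseteq D\sm F_0$, the set $S_1\cup(T_i\cap X_i)$ is independent over $D\cap X_j$ as well.

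Having done this for both indices, put $F=F_0\sm(T_1\cup T_2)$. This set is independent in $M_1$ and in $M_2$. The part of $(D\cap X_i)\sm F$ outside $S_1\cup(T_i\cap X_i)$ lies in $(S_0\sm S_1)\cup E\cup(T_j\cap X_i)$, which has measure less than $5\delta$. The contribution of $A_i$ to $r_i(X_i\mid F\cap X_i)$ is less than $\delta+\mu(T_j\cap X_i)<3\delta$. Hence $\dfc(F;X_1,X_2)<16\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structural Applications}\label{sec:appl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Packing and Covering}

The structural form of the matroid union theorem is the packing/covering statement of Bowler and Carmesin~\cite{bc}. It divides the ground set into a part that contains disjoint bases and a part that is covered by independent sets of the contractions. In the measurable setting, either half can be made exact.

\begin{thm}\label{thm:pc}
Let $(M_i)_{i\in\bN}$ be measurable matroids on a $\sigma$-finite measure space. For each of the following statements there is a partition $J=P\cup C$ that satisfies it.
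\begin{enumerate}[label=(\alph*),itemsep=0em]
\item The set $C$ is a union of sets $F_i$ with $F_i$ independent over $P$ in $M_i$. For every $\eps>0$, there are disjoint sets $G_i\subseteq P$ with $\sum_ir_i(P\mid G_i)<\eps$.
\item There are disjoint sets $G_i$ with $G_i$ a basis of $P$ in $M_i$. For every $\eps>0$, there are sets $F_i\subseteq C$ with $F_i$ independent over $P$ in $M_i$ and $\mu(C\sm\bigcup_iF_i)<\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $J\times\bN$ the product of $\mu$ and the counting measure, and let $\pi$ be the projection to $J$. Let $M$ be the direct sum of the copies of $M_i$ on $J\times\{i\}$. Let $N$ be the matroid whose independent sets are those with pairwise disjoint sections. The sections of a maximal $N$-independent subset of $Z$ partition $\pi(Z)$. Thus $N$ is a measurable matroid with $r_N(Z\mid Z')=\mu(\pi(Z)\sm\pi(Z'))$.

For (a), let $W$ be the largest wave of $(N,M)$. It is closed in $N$, so $W=C\times\bN$ for some $C$. Put $P=J\sm C$. The sections of a witness are the sets $F_i$. Proposition~\ref{prop:hall}, applied to $(N,M)/W$, gives the sets $G_i$.

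For (b), let $W$ be the largest wave of $(M,N)$, and let $Z$ be its complement. Put $C=\pi(Z)$ and $P=J\sm C$. Take a witness that is an $M$-basis of $W$. It is independent over $Z$ in $N$, so it lies in $P\times\bN\subseteq W$. Its sections are the sets $G_i$. Proposition~\ref{prop:hall} gives a set $F\subseteq Z$ that is independent over $W$ in $M$ and satisfies $\mu(C\sm\pi(F))<\eps$. Its sections are the sets $F_i$.
\end{proof}

\begin{cor}\label{cor:strict}
Let $(M_i)$ be a finite or countable family of measurable matroids on a finite measure space.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $\sum_ir_i(X)>\mu(X)$ for every non-null $X$, then $J$ can be partitioned into sets $F_i\in\cF_i$.
\item If $\sum_i(r_i(J)-r_i(J\sm X))<\mu(X)$ for every non-null $X$, then the matroids have pairwise disjoint bases.
\end{enumerate}
\end{cor}

\begin{proof}
A finite family can be completed by matroids of rank zero. In Theorem~\ref{thm:pc}(a) we have $\sum_ir_i(P)\le\mu(P)+\eps$ for every $\eps>0$. The first hypothesis therefore forces $P$ to be null. In Theorem~\ref{thm:pc}(b) we have $\mu(C)\le\sum_ir_i(C\mid P)+\eps$ for every $\eps>0$. The second hypothesis therefore forces $C$ to be null.
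\end{proof}

Put $R=\sum_ir_i(J)$. The union-attainment theorem of~\cite[Section~6.5]{bis} concerns finite families with $\sum_ir_i(X)\ge\min\{R,(1+\eps)\mu(X)\}$ for all $X$. This condition implies the hypothesis of (a) when $R>\mu(J)$, and that of (b) when $R<\mu(J)$. Thus, except in the balanced case $R=\mu(J)$, Corollary~\ref{cor:strict} extends that theorem to countable families and removes the margin.

For example, let $\rho$ be the rank function of the cycle matroid of a graphing with edge measure $\eta$. The independent sets of this matroid are the hyperfinite forests; see~\cite[Section~3.2]{bis}. If $\eta(X)<k\rho(X)$ for every non-null edge set $X$, then the edges can be partitioned into $k$ hyperfinite forests.

\subsection{Bipartite Matchings}

K\H{o}nig's theorem says that a finite bipartite graph has a matching and a vertex cover consisting of one endpoint of each matching edge. Let $G$ be a locally countable Borel graph on a standard Borel space, with Borel bipartition $S\cup T$ and edge set $E$. Let $\nu$ be a $\sigma$-finite measure on the vertices. We say that $G$ \emph{preserves} $\nu$ if
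\[
\eta(Z):=\int_S\deg_Z\,d\nu=\int_T\deg_Z\,d\nu
\]
for every Borel set $Z\subseteq E$. We write $\partial_SZ$ and $\partial_TZ$ for the sets of endpoints of $Z$ in $S$ and in $T$, and $N_G(X)$ for the neighborhood of $X$.

\begin{cor}
Suppose that $G$ preserves $\nu$. There is a Borel set $C$ of vertices that meets almost every edge and has the following property. For every $\eps>0$, some Borel matching has exactly one endpoint of each of its edges in $C$, and covers $C$ except for a set of measure less than $\eps$.

If $\nu$ is finite and $\nu(N_G(X))>\nu(X)$ for every non-null $X\subseteq S$, then some Borel matching covers almost all of $S$.
\end{cor}

\begin{proof}
By the Lusin--Novikov theorem~\cite[Theorem~18.10]{kechris}, $E$ is a countable union of Borel sets having degree at most one on $S$. Hence $\eta$ is $\sigma$-finite. For the same reason, a maximal subset of $Z$ having degree at most one on $S$ covers almost all of $\partial_SZ$. The edge sets of degree at most one on $S$ therefore form a measurable matroid $M_S$, with relative rank $r_S(Z\mid Z')=\nu(\partial_SZ\sm\partial_SZ')$. Define $M_T$ in the same way.

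Let $W$ be the largest wave of $(M_S,M_T)$. It is closed in $M_S$, so it consists of all edges at $S'=\partial_SW$. Put $T'=N_G(S\sm S')$ and $C=S'\cup T'$. A witness $B$ that is an $M_S$-basis of $W$ matches $S'$ into $T\sm T'$. Proposition~\ref{prop:hall} gives a matching between $S\sm S'$ and $T'$ that covers $T'$ except for a set of measure less than $\eps$. Its union with $B$ is the required matching.

These matchings also show that $\nu(T')\le\nu(S\sm S')+\eps$ for every $\eps>0$. Under the strict Hall condition, $S\sm S'$ is therefore null, and $B$ covers $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Directions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{The middle part.}
Theorem~\ref{thm:main} confines the error to a minor on $K$ that has no non-null wave in either direction. On a countable set with the counting measure, such a minor is empty. In the atomless case it need not be null, and we do not know a structural description of these pairs.

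\paragraph{Other weights.}
By scaling, Theorem~\ref{thm:weighted} applies to nonnegative weights with finitely many rational values. The counterexample in Remark~\ref{rem:real} uses infinitely many values. We do not know whether \eqref{eq:strong} can be achieved for every $\eps>0$ when the weights take finitely many real values.

\end{document}
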